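\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\BP}{BP}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ide}{id}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}

\begin{document}

\title[Cyclic homology of crossed products by counting weights]{Cyclic homology of Brzezi\'nski's crossed products by counting weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E=A\#V$ be a Brzezi\'nski crossed product and let $K$ be a subalgebra of $A$ stable under the twisting map. Carboni, Guccione, Guccione and Valqui proved that the normalized mixed complex of $E$ relative to $K$ is homotopy equivalent, through explicit maps, to a smaller mixed complex. We give a short self-contained proof of their theorem, with the same hypotheses and the same maps. The case-by-case computation of the comparison maps is replaced by the observation that every step of their construction respects the filtration $K\subseteq A+K\#V\subseteq E$.
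\end{abstract}

\subjclass[2020]{primary 16E40; secondary 16T05}
\keywords{Crossed products, Hochschild homology, Cyclic homology}

\maketitle

\section*{Introduction}

The cyclic homology of a smash product $A\#k[G]$ was studied by Feigin and Tsygan~\cite{F-T}, and then by Getzler and Jones~\cite{G-J} through an Eilenberg--Zilber theorem for cylindrical modules. The latter approach extends to Hopf smash products~\cite{A-K} and to strong smash products~\cite{Z-H}. Arbitrary cocycles have been handled by another method, in which the Connes operator $B$ is transferred to a small Hochschild complex by the perturbation lemma, as in Kassel's work~\cite{K}. Starting from the resolution of~\cite{G-G}, this was done for Hopf crossed products in~\cite{C-G-G2}, for Brzezi\'nski crossed products in~\cite{C-G-G-V}, and for weak crossed products in~\cite{G-G-V}.

Let $E=A\#V$ be a Brzezi\'nski crossed product and let $K$ be a subalgebra of $A$ stable under the twisting map. In~\cite{C-G-G-V}, Carboni, Guccione, Guccione and Valqui construct a small complex $(\wh X_*,\wh d)$, comparison maps $\wh\phi$ and $\wh\psi$ between it and the normalized Hochschild complex of $E$ relative to $K$, and a homotopy $\wh\omega$ from $\wh\phi\wh\psi$ to the identity. Their main result, \cite[Theorem~6.2]{C-G-G-V}, says that $\wh D:=\wh\psi B\wh\phi$ turns $\wh X_*$ into a mixed complex, and it gives an explicit homotopy equivalence with the canonical one. By itself the perturbation lemma only yields an infinite family of operators $\wh\psi(B\wh\omega)^jB\wh\phi$. The substance of the theorem is the identity
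\begin{equation}\label{key}
B\,\wh\omega\,B\,\wh\phi=0,
\end{equation}
which removes all of them but the first. This identity is derived from \cite[Appendix~A]{C-G-G-V}. There $\phi$ is approximated by a twisted shuffle product, the contraction of the small resolution is examined in seven cases, and $\psi$ and $\phi\psi$ are each computed, up to lower terms, in six cases. Several of the verifications are referred to~\cite{C-G-G2}. We are not aware of a different proof.

In this paper we prove the same theorem (Theorem~\ref{main}) without computing any of these maps. Give weight $0$ to the elements of $K$, weight $1$ to the other elements of $A+K\#V$, and weight $2$ to the remaining elements of $E$. No step in the construction increases the total weight of a tensor. The space $\wh X_n$ is spanned by tensors of weight at most $n+2$, whereas a nonzero normalized Hochschild tensor of degree $n+3$ has weight at least $n+3$. This proves~\eqref{key}. We also prove all that is needed about the resolution, the comparison maps and the perturbation, so the only prerequisites are the standard identities for bar resolutions and for the Connes operator.

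Counting arguments of this kind have precedents. Bauval uses one to show that the normalized cyclic extension of the shuffle map has only two terms \cite[end of \S III.1]{Ba}; this concerns untwisted tensor products. For monogenic extensions, Carboni, Guccione and Guccione discard the higher operators by comparing polynomial degrees in closed formulas for the comparison maps \cite[Proposition~3.1 and Theorem~3.2]{C-G-G1}. What we add is a weight that works for every twisting map and every cocycle, and that can be checked directly on the recursive definitions. The filtration used in~\cite{C-G-G-V} counts only the factors outside $A$, and for that reason it does not force~\eqref{key}. The definitions of the resolution and of the comparison maps are those of \cite{G-G,C-G-G-V}, and this way of building a resolution goes back to Wall~\cite{W}.

We do not revisit the other results of~\cite{C-G-G-V}, such as the leading terms of $\wh D$, the spectral sequences and the change of coordinates in the cleft case. Numbered references are to the arXiv versions.

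\section{Preliminaries}

Algebras are associative and unital over a field $k$. Composition of maps is written by juxtaposition.

\subsection{Brzezi\'nski crossed products}
Let $A$ be an algebra and $V$ a vector space with a distinguished element $1_V$. A \emph{crossed product} $E=A\#V$, in the sense of~\cite{Br}, is an algebra structure on $A\ot_kV$ with unit $1\#1_V$ such that $(a\#1_V)(a'\#v)=aa'\#v$. We identify $A$ with $A\#1_V$. The \emph{twisting map} is $\chi(v\ot_ka):=(1\#v)(a\#1_V)$.

From now on we fix $E$ and a subalgebra $K$ of $A$ that is \emph{stable under} $\chi$, which means that $\chi(V\ot_kK)\subseteq K\ot_kV$. We write
$$
\ot:=\ot_K,\qquad \ov A:=A/K,\qquad \ov E:=E/K,\qquad \bx_{ij}:=x_i\ot\cdots\ot x_j .
$$
For a $K$-bimodule $T$ we set $T\ot:=T/[T,K]$, and $[t]$ is the class of $t\in T$. A map is \emph{$(E,K)$-linear} if it is left $E$-linear and right $K$-linear.

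Put $N:=K\ot_kV\subseteq E$. Stability gives $NK\subseteq N$. So $N$ is a $K$-subbimodule of $E$ containing $1$, and multiplication is an isomorphism of $(A,K)$-bimodules
\begin{equation}\label{factor}
A\ot N\xrightarrow{\ \simeq\ }E .
\end{equation}
Nothing else about crossed products will be used.

\subsection{Mixed complexes}\label{mixed}
A \emph{mixed complex} $(C_*,b,B)$ is a nonnegatively graded space with maps $b$ and $B$, of degrees $-1$ and $1$, such that $b^2=B^2=bB+Bb=0$. The complex $\Tot(\BP(C_*,b,B))$ has $\prod_{i\in\mathbb Z}C_{n-2i}u^i$ in degree $n$, and its differential is $b+u^{-1}B$. It computes the periodic homology. The terms with $i\le0$ form a subcomplex, which computes the negative homology. The quotients of these two complexes by the terms with $i<0$ compute the cyclic and the Hochschild homology, respectively.

The four homologies of $E$ relative to $K$ are those of the \emph{normalized mixed complex} $C_n:=E\ot\ov E^{\ot n}\ot$, in which $b$ is the Hochschild boundary and
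$$
B[\bx_{0n}]:=\sum_{i=0}^n(-1)^{in}[1\ot\bx_{in}\ot\bx_{0,i-1}].
$$

\subsection{A perturbation identity}
The next identity is the computation underlying the perturbation lemma (see~\cite{C}). We will apply it twice.

\begin{lemma}\label{pert}
Let $e,\delta,h$ be elements of a ring such that $e^2=(e+\delta)^2=0$ and such that $1+h\delta$ and $1+\delta h$ are invertible. Then $H:=(1+h\delta)^{-1}h=h(1+\delta h)^{-1}$ satisfies
$$
1-(e+\delta)H-H(e+\delta)=(1+h\delta)^{-1}(1-eh-he)(1+\delta h)^{-1}.
$$
\end{lemma}

\begin{proof}
Multiply the left side by $1+h\delta$ on the left and by $1+\delta h$ on the right. The result is
\begin{multline*}
(1+h\delta)(1+\delta h)-(1+h\delta)(e+\delta)h-h(e+\delta)(1+\delta h)\\
=1-eh-he-h(e\delta+\delta e+\delta^2)h,
\end{multline*}
and $e\delta+\delta e+\delta^2=(e+\delta)^2-e^2=0$.
\end{proof}

\section{The small resolution of a Brzezi\'nski crossed product}\label{res}

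For $r,s\ge0$, let
$$
M_s:=E\ot_A(E/A)^{\ot_As},\qquad Y_s:=M_s\ot_AE,\qquad X_{rs}:=M_s\ot\ov A^{\ot r}\ot E .
$$
In order to treat augmentations like the other differentials, we add a row $s=-1$, with $Y_{-1}:=X_{0,-1}:=E$ and $X_{r,-1}:=0$ for $r>0$. We set
$$
X_n:=\bigoplus_{r+s=n}X_{rs},\qquad X:=\bigoplus_{n\ge-1}X_n,\qquad Y:=\bigoplus_{s\ge-1}Y_s .
$$

If $T$ is an $(E,K)$-bimodule, we call the elements $t\ot1$ the \emph{generators} of $T\ot E$. An $(E,K)$-linear map $g$ from $T\ot E$ to an $E$-bimodule agrees on generators with exactly one $E$-bimodule map, namely
\begin{equation}\label{ext}
t\ot x\longmapsto g(t\ot1)\,x .
\end{equation}
All the definitions on generators given below are meant in this sense.

The construction starts from two kinds of bar resolutions.

\begin{enumerate}
\item Let $\partial\colon Y_s\to Y_{s-1}$ be the bar differential, that is, the alternating sum of the products of adjacent factors, with $\partial=0$ on $Y_{-1}$. Let $\tau(y):=(-1)^{s+1}y\ot_A1$ for $y\in Y_s$. Then $\partial^2=0$ and $\partial\tau+\tau\partial=\ide$.

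\smallskip

\item For $s\ge0$ consider the row
$$
Y_s\xleftarrow{\ \nu\ }X_{0s}\xleftarrow{\ d^0\ }X_{1s}\xleftarrow{\ d^0\ }X_{2s}\xleftarrow{\ d^0\ }\cdots,
$$
where $\nu$ is the canonical projection and $d^0$ is $(-1)^s$ times the bar differential. By~\eqref{factor} this row is, up to signs, the normalized bar resolution $M_s\ot\ov A^{\ot*}\ot A\to M_s$ tensored with $N$. So it has the usual contraction $\sigma$, given for $a\in A$ and $w\in N$ by
\begin{equation}\label{sigma}
\begin{aligned}
\sigma(m\ot_Aaw)&:=ma\ot w,\\
\sigma(m\ot\ba_{1r}\ot aw)&:=(-1)^{r+s+1}m\ot\ba_{1r}\ot a\ot w .
\end{aligned}
\end{equation}
In the row $s=-1$, both $\nu$ and $\sigma\colon Y_{-1}\to X_{0,-1}$ are the identity of $E$.
\end{enumerate}
The maps $\partial$, $\nu$ and $d^0$ are $E$-bimodule maps, while $\tau$ and $\sigma$ are $(E,K)$-linear. Grade $X\oplus Y$ by placing $Y_s$ in degree $s-1$. Extend $d^0$ and $\nu$ by zero to $X\oplus Y$, and put $e:=d^0+\nu$. Then
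$$
e^2=0,\qquad e\sigma+\sigma e=\ide\qquad\text{and}\qquad\sigma(X\oplus Y)\subseteq X .
$$

By induction on the degree we define an $E$-bimodule endomorphism $\delta$ of $X\oplus Y$, of degree $-1$, that strictly lowers $s$. We set $\delta:=-\partial$ on $Y$, $\delta:=0$ on $X_{-1}$, and
$$
\delta z:=\sum_{j\ge1}(-\sigma\delta)^jez\qquad\text{for each generator $z\in X_n$, $n\ge0$.}
$$
The right side involves $\delta$ only in degree $n-1$. The sum is finite, because $\sigma$ preserves $s$ and $\delta$ lowers it. By construction $\delta(X)\subseteq X$ and
\begin{equation}\label{rec}
\delta z=-\sigma\delta(e+\delta)z\qquad\text{for each generator $z$.}
\end{equation}
Finally, let $S:=\sum_{j\ge0}(-\sigma\delta)^j\sigma\colon X\oplus Y\to X$, and define endomorphisms of $X$ by
$$
d:=d^0+\delta\qquad\text{and}\qquad\ov\sigma:=S+S\tau\nu .
$$
In the lowest degrees, $d\colon X_0\to X_{-1}$ is the multiplication $E\ot E\to E$, and $\ov\sigma(x)=x\ot1$ for $x\in X_{-1}$.

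\begin{proposition}\label{contraction}
We have $d^2=0$ and $d\ov\sigma+\ov\sigma d=\ide$. Moreover, $\ov\sigma$ vanishes on generators.
\end{proposition}

\begin{proof}
The map $\Delta:=e+\delta$ equals $d+\nu$ on $X$ and $-\partial$ on $Y$. We prove $\Delta^2=0$ by induction on the degree. This is clear on $Y$ and on $X_{-1}$. Let $z$ be a generator and let $c:=\Delta^2z$. By~\eqref{rec}, $\Delta z=ez-\sigma\delta\Delta z$, and so
$$
c=e\Delta z+\delta\Delta z=(\ide-e\sigma)\delta\Delta z=\sigma e\delta\Delta z=\sigma ec .
$$
By induction $\Delta c=\Delta^2(\Delta z)=0$, that is, $ec=-\delta c$. Hence $c=-\sigma\delta c$, and $c=0$ because $\sigma\delta$ lowers $s$. The two components of $\Delta^2=0$ on $X$ are $d^2=0$ and $\nu d=\partial\nu$.

Since $\sigma\delta$ and $\delta\sigma$ are locally nilpotent, Lemma~\ref{pert} applies with $h=\sigma$ and gives $\Delta S+S\Delta=\ide$. Projecting to $X$, we get $dS+Sd+S\nu=\ide$ on $X$ and $dS=S\partial$ on $Y$. Therefore
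$$
d\ov\sigma+\ov\sigma d=dS+Sd+S(\partial\tau+\tau\partial)\nu=\ide .
$$
If $z$ is a generator, then $\sigma z=0$ and $\tau\nu z=0$, because $1$ is zero in $\ov A$ and in $E/A$. Thus $\ov\sigma z=0$.
\end{proof}

\subsection{Comparison with the bar resolution}
Let $P_n:=E\ot\ov E^{\ot n}\ot E$ for $n\ge0$, let $P_{-1}:=E$, and let $b'$ be the bar differential. The map given by $\xi(y):=(-1)^{n+1}y\ot1$ for $y\in P_n$ satisfies $b'\xi+\xi b'=\ide$. Its values are generators, and it vanishes on generators.

We define $E$-bimodule maps $\phi\colon X_n\to P_n$, $\psi\colon P_n\to X_n$ and $\omega\colon P_n\to P_{n+1}$ by induction on $n$. For $n=-1$ we take $\phi=\psi=\ide$ and $\omega=0$. For $n\ge0$ and generators $z\in X_n$ and $y\in P_n$, we set
\begin{equation}\label{comp}
\phi z:=\xi\phi dz,\qquad\psi y:=\ov\sigma\psi b'y,\qquad\omega y:=\xi(\phi\psi-\ide-\omega b')y .
\end{equation}
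In particular $\phi=\psi=\ide$ and $\omega=0$ for $n=0$ as well.

\begin{remark}\label{same}
In degrees $n\ge0$, the maps $d$, $\ov\sigma$, $\phi$, $\psi$ and $\omega$ are exactly those of \cite[Section~2]{C-G-G-V}. In the notation used there, $\sigma=\sigma^0$ and $\tau=-\sigma^{-1}$, and the components of $\delta|_X$ and $S$ that lower $s$ by $l$ are $d^l$ and $\sigma^l$. Indeed, the recursions that define $d^l$ and $\sigma^l$ in that paper are the components of~\eqref{rec} and of $S=\sigma-\sigma\delta S$, and the comparison maps are defined there by~\eqref{comp}.
\end{remark}

\begin{proposition}\label{sdr}
The maps $\phi$ and $\psi$ are chain maps, and
\begin{equation}\label{side}
\phi\psi-\ide=b'\omega+\omega b',\qquad\psi\phi=\ide,\qquad\omega\phi=0,\qquad\psi\omega=0,\qquad\omega\omega=0 .
\end{equation}
\end{proposition}

\begin{proof}
Each assertion is an equality of $E$-bimodule maps that holds in degree $-1$. We prove them one after another, by induction on the degree and on generators $z$ and $y$. By induction $\phi dz$ is a cycle, so $b'\phi z=b'\xi\phi dz=\phi dz$. In the same way $d\psi y=\psi b'y$. The element $c:=(\phi\psi-\ide-\omega b')y$ is also a cycle, since by induction $b'c=(\phi\psi-\ide-b'\omega)b'y=\omega b'b'y=0$. Hence $b'\omega y=b'\xi c=c$, which is the first equality in~\eqref{side}.

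The elements $\phi z$ and $\omega y$ are generators, so~\eqref{comp} applies to them. Using $\ov\sigma z=0$ and $\xi\omega y=0$, we obtain successively
\begin{align*}
\psi\phi z&=\ov\sigma\psi\phi dz=\ov\sigma dz=z-d\ov\sigma z=z,\\
\omega\phi z&=\xi(\phi\psi\phi-\phi-\omega\phi d)z=-\xi\,\omega\phi\,dz=0,\\
\psi\omega y&=\ov\sigma\psi b'\omega y=\ov\sigma\psi(\phi\psi-\ide-\omega b')y=-\ov\sigma\,\psi\omega\,b'y=0,\\
\omega\omega y&=-\xi\omega b'\omega y=-\xi\omega(\phi\psi-\ide-\omega b')y=\xi\,\omega\omega\,b'y=0.\qedhere
\end{align*}
\end{proof}

\subsection{The weight filtrations of $X_*$ and $P_*$}

\begin{definition}\label{weight}
The \emph{weight} of $x\in E$ is
$$
|x|:=\begin{cases}0&\text{if $x\in K$,}\\1&\text{if $x\in(A+N)\setminus K$,}\\2&\text{otherwise.}\end{cases}
$$
Each of the spaces $Q=X_{rs}$, $Y_s$, $P_n$ is spanned by the classes of simple tensors whose factors $x_0,\dots,x_m$ are elements of $E$. We let $F_pQ$ be the span of the classes of those with $|x_0|+\dots+|x_m|\le p$, and we extend this notation to direct sums. A map is \emph{filtered} if it sends $F_p$ into $F_p$ for every $p$.
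\end{definition}

The weight has the following two properties.
\begin{itemize}
\item[(W1)] $|xy|\le|x|+|y|$. If $x$ or $y$ lies in $K$, this holds because $K$ and $A+N$ are $K$-bimodules. Otherwise the right side is at least $2$.

\smallskip

\item[(W2)] Every $x\in E$ is a sum of products $aw$ with $a\in A$, $w\in N$ and $|a|+|w|\le|x|$. If $|x|=0$, write $x=x\cdot1$. If $|x|=1$, write $x=a\cdot1+1\cdot w$. If $|x|=2$, use~\eqref{factor}.
\end{itemize}

\begin{proposition}\label{filtered}
The maps $d$, $\ov\sigma$, $\phi$, $\psi$ and $\omega$ are filtered.
\end{proposition}

\begin{proof}
The projection $\nu$ is filtered, and so are $\tau$ and $\xi$, which append a factor of weight $0$. The maps $\partial$, $d^0$ and $b'$ multiply adjacent factors, so they are filtered by (W1). The map $\sigma$ is filtered by~\eqref{sigma}, (W2) and (W1).

Sums and compositions of filtered maps are filtered. If $g$ is filtered, then so is its extension~\eqref{ext}: replacing the last factor $x$ by $1$ lowers the weight by $|x|$, and by (W1) right multiplication by $x$ sends $F_p$ into $F_{p+|x|}$. In each degree, the maps in the statement are obtained from the seven maps above by finitely many such operations.
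\end{proof}

\section{Hochschild homology of a Brzezi\'nski crossed product}

We now discard degree $-1$ and apply the functor $E\ot_{E^e}-$. It sends $T\ot E$ to $T\ot$, and it sends an $E$-bimodule map $f\colon T\ot E\to T'\ot E$ to the map $\wh f$ given by
\begin{equation}\label{hat}
\wh f[t]=\sum_i[x_it'_i],\qquad\text{where}\quad f(t\ot1)=\sum_it'_i\ot x_i .
\end{equation}
Thus $(P_*,b')$ becomes $(C_*,b)$, and $(X_*,d)$ becomes the complex $(\wh X_*,\wh d)$ with
$$
\wh X_n=\bigoplus_{r+s=n}E\ot_A(E/A)^{\ot_As}\ot\ov A^{\ot r}\ot{}.
$$
The chain maps $\wh\phi$, $\wh\psi$ and the homotopy $\wh\omega$ satisfy~\eqref{side}, with $b$ in place of $b'$. In particular $(\wh X_*,\wh d)$ computes the Hochschild homology of $E$ relative to $K$. We filter $\wh X_n$ and $C_n$ by total weight, as in Definition~\ref{weight}.

\begin{proposition}\label{bounds}
The maps $\wh\phi$, $\wh\omega$ and $B$ are filtered. Moreover,
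$$
\wh X_n=F_{n+2}\wh X_n\qquad\text{and}\qquad F_{n-1}C_n=0\qquad\text{for all $n\ge0$.}
$$
\end{proposition}

\begin{proof}
For $\wh\phi$ and $\wh\omega$, use Proposition~\ref{filtered}, formula~\eqref{hat} and (W1). The operator $B$ only permutes the factors and inserts a $1$.

Since $m\ot_Aaw=ma\ot_Aw$, induction on $s$ shows that $M_s$ is spanned by the tensors $x\ot_Aw_1\ot_A\cdots\ot_Aw_s$ with $x\in E$ and $w_i\in N$. So $\wh X_n$ is spanned by tensors having one factor of weight at most $2$ and $n$ factors of weight at most $1$. Finally, if $|x_0|+\dots+|x_n|<n$, then $x_i\in K$ for some $i\ge1$, and hence $[\bx_{0n}]=0$ in $C_n$.
\end{proof}

\section{Cyclic homology of a Brzezi\'nski crossed product}

\begin{lemma}\label{vanishing}
$B\,\wh\omega\,B\,\wh\phi=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{bounds}, this map sends $\wh X_n=F_{n+2}\wh X_n$ into $F_{n+2}C_{n+3}=0$.
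\end{proof}

Let $\wh D:=\wh\psi B\wh\phi\colon\wh X_n\to\wh X_{n+1}$. By Remark~\ref{same}, the following statement is \cite[Theorem~6.2]{C-G-G-V}.

\begin{theorem}[Carboni, Guccione, Guccione, Valqui]\label{main}
Let $E=A\#V$ be a Brzezi\'nski crossed product and let $K$ be a subalgebra of $A$ stable under $\chi$. Then $(\wh X_*,\wh d,\wh D)$ is a mixed complex, and its Hochschild, cyclic, negative and periodic homologies are those of $E$ relative to $K$. More precisely, the formulas
\begin{align*}
\wh\Phi(\bx u^i)&:=\wh\phi(\bx)u^i+\wh\omega B\wh\phi(\bx)u^{i-1},\\
\wh\Psi(\bx u^i)&:=\sum_{j\ge0}\wh\psi(B\wh\omega)^j(\bx)u^{i-j}
\end{align*}
define a chain map $\wh\Phi\colon\Tot(\BP(\wh X_*,\wh d,\wh D))\to\Tot(\BP(C_*,b,B))$ and a chain map $\wh\Psi$ in the opposite direction. We have $\wh\Psi\wh\Phi=\ide$, and
$$
\wh\Omega(\bx u^i):=\sum_{j\ge0}\wh\omega(B\wh\omega)^j(\bx)u^{i-j}
$$
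is a homotopy from $\wh\Phi\wh\Psi$ to the identity.
\end{theorem}

\begin{proof}
We omit the hats. Composing $\phi\psi=\ide+b\omega+\omega b$ with $B\phi$, and using $bB\phi=-B\phi d$, we get
\begin{equation}\label{defect}
\phi D+\omega B\phi d=B\phi+b\omega B\phi .
\end{equation}
Apply $B$ to both sides. Since $B^2=0$ and $Bb=-bB$, Lemma~\ref{vanishing} leaves $B\phi D=0$. Hence $D^2=\psi B\phi D=0$. Also $dD+Dd=\psi(bB+Bb)\phi=0$, so we have a mixed complex. Next,
\begin{align*}
\Phi(d+u^{-1}D)&=\phi d+u^{-1}(\phi D+\omega B\phi d)+u^{-2}\omega B\phi D,\\
(b+u^{-1}B)\Phi&=b\phi+u^{-1}(B\phi+b\omega B\phi)+u^{-2}B\omega B\phi .
\end{align*}
The first terms agree, the second terms agree by~\eqref{defect}, and the third terms vanish. So $\Phi$ is a chain map.

The operators $\ide-u^{-1}\omega B$ and $\ide-u^{-1}B\omega$ are inverted by geometric series, because in each degree the exponents of $u$ are bounded above. We have
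$$
\Phi=(\ide-u^{-1}\omega B)^{-1}\phi,\quad\Psi=\psi(\ide-u^{-1}B\omega)^{-1},\quad\Omega=\omega(\ide-u^{-1}B\omega)^{-1},
$$
where the first equality uses Lemma~\ref{vanishing}. Thus Lemma~\ref{pert}, with $e=b$, $\delta=u^{-1}B$ and $h=-\omega$, reads
\begin{equation}\label{homotopy}
\ide+(b+u^{-1}B)\Omega+\Omega(b+u^{-1}B)=\Phi\Psi .
\end{equation}
By~\eqref{side} we have $\omega\Phi=0$ and $\psi\Phi=\ide$, whence $\Psi\Phi=\ide$. By~\eqref{homotopy}, $\Phi\Psi$ is a chain map. As $\Phi$ is an injective chain map, $\Psi$ is a chain map too.

Finally, none of $\Phi$, $\Psi$ and $\Omega$ raises the exponent of $u$. So they pass to the subcomplexes and quotients described in Subsection~\ref{mixed}, where they again form homotopy equivalences. This gives the isomorphisms in all four homologies.
\end{proof}

\begin{remark}
The sums defining $\wh\Psi$ and $\wh\Omega$ are finite. Indeed $C_n=F_{2n+2}C_n$, so $(B\wh\omega)^j$ sends $C_n$ into $F_{2n+2}C_{n+2j}$, which is zero when $2j>n+2$. Hence the theorem also holds if total complexes are formed with direct sums.
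\end{remark}

\begin{remark}
The proof applies unchanged over any commutative ring $k$, to any algebras $K\subseteq A\subseteq E$ for which there is a $K$-subbimodule $N\subseteq E$ that contains $1$ and satisfies~\eqref{factor}.
\end{remark}

\end{document}
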